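\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title{Blow-ups of $p$-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine when the blow-up of a compact $p$-K\"ahler manifold along a submanifold is $p$-K\"ahler: this happens exactly when the exceptional divisor is $p$-K\"ahler. In every dimension $n\geq 5$ and for every $2\leq p\leq n-2$, we show that it can fail for a center of codimension two. So in these dimensions the K\"ahler and balanced conditions are the only $p$-K\"ahler conditions preserved by blow-ups. Within Fujiki's class $\cC$ there is exactly one more, namely $p=n-2$. The examples come from opposite choices of small resolution at two singular points, and from elliptic bundles with indefinite curvature. For the latter, no further modification restores the $p$-K\"ahler property.
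\end{abstract}

\section{Introduction}

\subsection{$p$-K\"ahler manifolds and blow-ups}

\underline{Background}: A real $(p,p)$-form on a complex manifold $X$ of dimension $n$ is \emph{transverse} if it restricts to a positive volume form on every complex $p$-dimensional subspace of every tangent space. Following Alessandrini--Andreatta \cite{AA87}, $X$ is \emph{$p$-K\"ahler} if it carries a closed transverse $(p,p)$-form. For $p=1$ this means that $X$ is K\"ahler, and for $p=n-1$ that $X$ is balanced in the sense of Michelsohn \cite{Mic82}. Both extreme conditions pass from a compact manifold to its blow-up along a submanifold.

\medskip
\noindent\underline{Objective}: We decide what happens for the intermediate values of $p$. Throughout, $X$ is compact and connected, $1\leq p\leq n-1$, and $Y\subset X$ is a connected compact complex submanifold of codimension $c\geq 2$. We write $f:\Bl_YX\to X$ for the blow-up and $\pi:E=\bP(N_{Y/X})\to Y$ for its exceptional divisor.

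\begin{thm}\label{t:criterion}
Let $X$ be $p$-K\"ahler. Then $\Bl_YX$ is $p$-K\"ahler if and only if $E$ is $p$-K\"ahler. In particular:
\begin{itemize}
\item[(a)] if $Y$ is K\"ahler, then $\Bl_YX$ is $p$-K\"ahler;
\item[(b)] if $c=2$, then $\Bl_YX$ is $p$-K\"ahler if and only if $Y$ is $(p-1)$-K\"ahler;
\item[(c)] if $p=n-2$, then $\Bl_YX$ is $p$-K\"ahler if and only if $Y$ is balanced.
\end{itemize}
\end{thm}

Recall that a compact manifold is in Fujiki's \emph{class $\cC$} if it is bimeromorphic to a compact K\"ahler manifold. This class contains all smooth complete algebraic varieties.

\begin{thm}\label{t:range}
\begin{itemize}
\item[(a)] Let $n\neq 4$. The $p$-K\"ahler property is preserved by all blow-ups of compact $n$-folds along submanifolds if and only if $p\in\{1,n-1\}$.
\item[(b)] Let $n$ be arbitrary. The $p$-K\"ahler property is preserved by all blow-ups of $n$-folds in class $\cC$ along submanifolds if and only if $p\in\{1,n-2,n-1\}$. The same holds for smooth complete varieties.
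\end{itemize}
\end{thm}

\begin{rem}(Dimension four)
We do not decide whether part (a) extends to $(n,p)=(4,2)$. Theorem \ref{t:criterion} does apply in this case, and says that a blow-up of a $2$-K\"ahler fourfold is $2$-K\"ahler exactly when its center is K\"ahler. What we do not know is whether a compact $2$-K\"ahler fourfold can contain a non-K\"ahler surface.
\end{rem}

\noindent\underline{History}: The case $p=1$ goes back to Blanchard \cite{Bla56}. Alessandrini--Bassanelli proved that being balanced is a bimeromorphic invariant of compact manifolds \cite{AB93,AB95}. Alessandrini showed that blowing up a \emph{point} preserves the $p$-K\"ahler property for every $p$ \cite{Ale17}. To our knowledge, the problem for centers of positive dimension and $1<p<n-1$ had not been settled.

\medskip
\noindent\underline{Motivation}: Blow-ups along submanifolds are the basic steps in resolving singularities and indeterminacies. To use them in the study of a metric condition, one needs to know that the condition survives. Theorem \ref{t:criterion} shows that this depends only on $Y$ and its normal bundle, although a closed form on $Y$ need not extend to a closed form on $X$.

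\subsection{Constructions using small resolutions}

The cone of $2\times(k+1)$ matrices of rank at most one has two small resolutions, with exceptional fibers $\bP^1$ and $\bP^k$. We take a projective variety with two singular points of this type, and use a different resolution at each. The result $X_k$ is a smooth complete variety of dimension $k+2$. It contains an effective curve homologous to zero, yet it is $2$-K\"ahler. We have $X_{k-2}\subset X_k$ for $k\geq3$, and blowing up this submanifold turns the curve into an effective surface homologous to zero. Taking products with projective spaces covers the range $2\leq p\leq n-3$, see Theorem \ref{t:algebraic}.

Gluing local modifications so that an effective cycle becomes homologous to zero is an idea of Hironaka \cite{Hir62}. Independent choices of local resolutions, with projectivity obstructed by a linear relation, are used by Kaplan--Schedler \cite{KS25} for quiver varieties.

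\subsection{Constructions using elliptic bundles}

By Theorem \ref{t:range}(b), no algebraic example exists for $p=n-2$. Here we use nilmanifolds that are principal elliptic bundles over a torus, with curvature of mixed signature. They give examples whenever $(n+1)/2\leq p\leq n-2$, and with a stronger conclusion: no modification of the blow-up is $p$-K\"ahler (Theorem \ref{t:elliptic}). By contrast, every modification of a compact K\"ahler manifold is dominated by a K\"ahler one.

\subsection{Relation to the work of Alessandrini \cite{Ale17}}

When the center is a point, or when $p=1$, the pulled-back form can be corrected using the curvature of $\cO(-E)$ and forms defined near the center. For a general center, the correction involves closed forms that exist only on $E$. We transport them to $\Bl_YX$ by the Gysin map in Bott--Chern cohomology. This gives positivity in the directions tangent to $E$, and an exact term takes care of the remaining directions.

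\subsection{Relation to the work of Sferruzza--Tomassini \cite{ST23}}

There is a parallel question for $\partial\bar\partial$-closed forms. Fino--Tomassini proved that pluriclosed metrics persist under blow-ups along submanifolds \cite{FT09}. Sferruzza--Tomassini used a five-dimensional nilmanifold to show that astheno-K\"ahler metrics need not persist \cite{ST23}. This is the closest earlier counterexample that we know. The manifolds in Theorem \ref{t:algebraic} start with a closed transverse $(p,p)$-form, and after the blow-up they do not even have a $\partial\bar\partial$-closed one.

\section{Preliminary results}

We regard every manifold $Y$ as $q$-K\"ahler when $q\leq 0$ or $q\geq\dim Y$. A submanifold of a $p$-K\"ahler manifold is $p$-K\"ahler, by restriction.

\subsection{Positivity on planes}

Let $G_p(X)$ be the compact space of complex $p$-planes $W$ in the tangent spaces of $X$. Fix a Hermitian metric $\omega$. A real $(p,p)$-form $\Omega$ defines a continuous function on $G_p(X)$ by $\Omega|_W=\Omega(W)\,\omega^p|_W$. The form is transverse exactly when this function is positive.

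\begin{lem}\label{l:compact}
Let $F,G$ be continuous real functions on a compact space, with $F\geq0$ everywhere and $G>0$ on $\{F=0\}$. Then $AF+G>0$ for all large $A$.
\end{lem}
\begin{proof}
On the compact set $\{G\leq0\}$, the function $F$ has a positive lower bound and $G$ is bounded.
\end{proof}

\begin{lem}\label{l:correct}
Let $M$ be a compact complex manifold and $Z\subset M$ a finite disjoint union of compact complex submanifolds. Let $\Omega,\Theta$ be closed real $(p,p)$-forms on $M$, and let $\gamma$ be a real $(p-1,p-1)$-form on $Z$. Suppose that:
\begin{itemize}
\item $\Omega\geq0$ on $G_p(M)$, and $\Omega$ is transverse on $M\setminus Z$;
\item $\Theta|_Z+\ddb\gamma$ is positive on every $W\in G_p(Z)$ with $\Omega(W)=0$.
\end{itemize}
Then $M$ is $p$-K\"ahler.
\end{lem}
\begin{proof}
Extend $\gamma$ to a real $(p-1,p-1)$-form on $M$. Replacing $\Theta$ by $\Theta+\ddb\gamma$, we may assume that $\gamma=0$.

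Cover $Z$ by finitely many open sets on which it is the zero set of a holomorphic submersion $s_j$. Put $\rho=\sum_j\chi_j|s_j|^2$, where the $\chi_j\geq 0$ are cutoff functions with positive sum along $Z$. At $x\in Z$, both $\rho$ and $d\rho$ vanish, and $\ddb\rho$ is semipositive with kernel $T_xZ$. Hence the closed real form
\[
\Xi:=\ddb(\rho\,\omega^{p-1})
\]
equals $\ddb\rho\wedge\omega^{p-1}$ at $x$. For a $p$-plane $W\subset T_xM$, the number $\Xi(W)$ is therefore a positive multiple of the trace of $\ddb\rho$ on $W$. It is nonnegative, and it vanishes only if $W\subset T_xZ$.

The compact set $K=\{W:\Omega(W)=0\}$ lies over $Z$. On $K$ we have $\Xi\geq0$, and $\Theta>0$ wherever $\Xi=0$. By Lemma \ref{l:compact}, $A\Xi+\Theta>0$ on $K$ for some $A$. By the same lemma, $B\Omega+A\Xi+\Theta$ is transverse for some $B$.
\end{proof}

\subsection{Projective bundles}

Let $\pi:E=\bP(N)\to Y$ be the projectivization of a holomorphic vector bundle of rank $c$ over a compact manifold. Let $\xi$ be the Chern form of $\cO_E(1)$ induced by a Hermitian metric on $N$. It is positive on the fibers of $\pi$.

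\begin{lem}\label{l:bundle}
\begin{itemize}
\item[(a)] If $E$ is $p$-K\"ahler, then $Y$ is $(p-c+1)$-K\"ahler.
\item[(b)] If $Y$ is $q$-K\"ahler for all $p-c+1\leq q\leq p$, then $E$ is $p$-K\"ahler.
\end{itemize}
\end{lem}
\begin{proof}
(a) This is the fiber integration argument that Michelsohn used for balanced metrics \cite{Mic82}. Put $q=p-c+1$, and assume $0<q<\dim Y$. If $\Omega$ is closed and transverse, then $\pi_*\Omega$ is a closed real $(q,q)$-form. Its value on a $q$-plane $W\subset T_yY$ is an integral over $\pi^{-1}(y)$ of the values of $\Omega$ on the $p$-planes $(d\pi)^{-1}(W)$. So it is positive.

(b) For $j\geq0$, consider the compact set
\[
K_j:=\{W\in G_p(E):\dim(W\cap\ker d\pi)\geq j\}.
\]
It is empty for $j>\min(p,c-1)$. For $0\leq j\leq\min(p,c-1)$, let $\Omega_{p-j}$ be a closed transverse $(p-j,p-j)$-form on $Y$, with $\Omega_0=1$. Put $\Phi_j=\xi^j\wedge\pi^*\Omega_{p-j}$.

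If $W\in K_{j+1}$, then $\dim d\pi(W)<p-j$, so $\Phi_j(W)=0$. If $W\in K_j\setminus K_{j+1}$, then $\Phi_j|_W$ is the product of the positive volume forms $\xi^j$ on $W\cap\ker d\pi$ and $\Omega_{p-j}$ on $d\pi(W)$, so $\Phi_j(W)>0$. By Lemma \ref{l:compact} and descending induction on $j$, some linear combination of the $\Phi_l$ with $l\geq j$ is positive on $K_j$. For $j=0$ this combination is closed and transverse.
\end{proof}

\subsection{Bott--Chern cohomology}\label{ss:BC}

The group $H^{p,q}_{\BC}(M)$ consists of the $d$-closed $(p,q)$-forms modulo the $\partial\bar\partial$-exact ones. We need two known results for compact manifolds.

\begin{thm}[\cite{KS60}, see also \cite{Sch07}]\label{t:hodge}
Bott--Chern cohomology can be computed with either smooth forms or currents. The Kodaira--Spencer Laplacian is a fourth-order elliptic operator. If $\mathbf H$ and $\mathbf G$ denote its harmonic projection and Green operator, then every $d$-closed $(p,q)$-current $T$ satisfies
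\[
T=\mathbf HT+\partial\bar\partial\,(\partial\bar\partial)^*\mathbf GT.
\]
\end{thm}

\begin{thm}[\cite{Ste21}]\label{t:leray}
For $E=\bP(N)$ as above, the map
\[
\bigoplus_{j=0}^{c-1}H^{p-j,q-j}_{\BC}(Y)\to H^{p,q}_{\BC}(E),\qquad (a_j)\mapsto\sum_j[\xi]^j\,\pi^*a_j
\]
is an isomorphism.
\end{thm}

For a compact submanifold $\iota:Z\to M$ and a closed $(p,q)$-form $\alpha$ on $Z$, we write $\iota_*[\alpha]$ for the Bott--Chern class of the current $\iota_*\alpha$.

\section{Small resolution constructions}

Let $k\geq1$. For a matrix $x=(x_{ij})\in\bC^2\otimes\bC^{k+1}$, with indices starting at zero, set
\[
Q(x)=\sum_{j=0}^k\bigl(x_{0j}^2+(j+1)x_{1j}^2\bigr),
\]
and define
\[
V_k:=\{[x:z:w]\in\bP^{2k+3}:\ \rank x\leq1,\ zw=Q(x)\}.
\]
This is a variety of dimension $k+2$. It contains the points $o_1=[0:1:0]$ and $o_2=[0:0:1]$. Each of the charts $z=1$ and $w=1$ is the cone $\{\rank x\leq1\}$, with vertex $o_1$ and $o_2$ respectively.

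The complement of the two charts is the divisor
\[
D_k=\Bigl\{\sum_j\bigl(u_0^2+(j+1)u_1^2\bigr)v_j^2=0\Bigr\}\subset\bP^1\times\bP^k,\qquad x=u\otimes v.
\]
It is connected, being ample, and it is smooth. Indeed, the derivatives in $v$ vanish only if $v$ is a coordinate vector, and then the derivatives in $u$ do not both vanish. Thus $V_k$ is smooth away from $o_1$ and $o_2$.

There are two projective resolutions of $V_k$:
\begin{align*}
V_k^+&=\{([x:z:w],[u])\in V_k\times\bP^1:\ x\in u\otimes\bC^{k+1}\},\\
V_k^-&=\{([x:z:w],[v])\in V_k\times\bP^k:\ x\in\bC^2\otimes v\}.
\end{align*}
Over each of the two charts they are total spaces of vector bundles, and both are isomorphisms over $V_k\setminus\{o_1,o_2\}$.

\begin{defn}
Let $X_k\to V_k$ be obtained by gluing the restriction of $V_k^+$ over $V_k\setminus\{o_2\}$ to the restriction of $V_k^-$ over $V_k\setminus\{o_1\}$. Denote its fibers over $o_1$ and $o_2$ by $Z_1\cong\bP^1$ and $Z_2\cong\bP^k$.
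\end{defn}

Properness is local on the target, so $X_k$ is a smooth complete variety. For $1\leq l<k$, setting the last $k-l$ columns of $x$ and the last $k-l$ coordinates of $v$ equal to zero embeds $X_l$ in $X_k$ as a submanifold.

\subsection{A three-dimensional example}

For $k=1$ both exceptional fibers are curves.

\begin{lem}\label{l:null}
In $H_2(X_1,\bZ)$ we have $[Z_1]+[Z_2]=0$.
\end{lem}
\begin{proof}
For $[x]\in D_1$, the lines joining $[x:0:0]$ to $o_1$ and to $o_2$ lie in $V_1$. Their strict transforms form two families over the connected curve $D_1$. Let $a$ and $b$ be their respective homology classes in $X_1$.

Fix a general $u$, and factor $Q(u\otimes v)=l_1(v)l_2(v)$ into independent linear forms. The points of $V_1$ with $x=u\otimes v$ form the smooth quadric surface $zw=l_1l_2$ in the space $\bP^3$ with coordinates $[v:z:w]$. The lines $\{w=l_1=0\}$ and $\{z=l_2=0\}$ are disjoint, hence homologous on the quadric. The first passes through $o_1$ and the second through $o_2$.

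The strict transform of this quadric in $X_1$ is its blow-up at $o_2$ alone, with exceptional curve $Z_2$. Indeed, $[u]$ is constant on the quadric, while recording $[v]$ blows up a point where $v=0$. It follows that
\[
a=b+[Z_2].
\]
Fixing a general $v$ instead gives a quadric that is blown up at $o_1$ alone, and hence $b=a+[Z_1]$. Adding the two relations proves the lemma.
\end{proof}

\subsection{General construction}

\begin{thm}\label{t:algebraic}
Let $2\leq p\leq n-3$ and $k=n-p$. Set
\[
X=X_k\times\bP^{p-2},\qquad Y=X_{k-2}\times\bP^{p-2}.
\]
Then $X$ is a $p$-K\"ahler smooth complete variety of dimension $n$, and $Y$ has codimension two. The blow-up $\Bl_YX$ carries no $\partial\bar\partial$-closed transverse $(p,p)$-form. In particular, it is not $p$-K\"ahler.
\end{thm}
\begin{proof}
We apply Lemma \ref{l:correct} with $Z=(Z_1\sqcup Z_2)\times\bP^{p-2}$. The map $X\to\bP^{2k+3}\times\bP^{p-2}$ is an immersion outside $Z$. So the pullback $\Omega$ of the $p$-th power of a K\"ahler form satisfies the first hypothesis.

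The map $[v]:X_k\setminus Z_1\to\bP^k$ is a morphism. Since $X_k$ is a smooth variety, the pullback of $\cO(1)$ extends to a line bundle $L$ on $X_k$. Let $\Theta$ be the $p$-th power of a Chern form of $L\boxtimes\cO(1)$. This bundle is ample on $Z_2\times\bP^{p-2}$, so the restriction of $\Theta$ there is Bott--Chern cohomologous to the $p$-th power of a K\"ahler form. The other component, $Z_1\times\bP^{p-2}$, has dimension $p-1$ and imposes no condition. Hence $X$ is $p$-K\"ahler.

Since $k\geq3$, we have $X_1\subseteq X_{k-2}$. Multiplying the cycle of Lemma \ref{l:null} by $\bP^{p-2}$ gives a nonzero effective $(p-1)$-cycle $\sigma$ that is homologous to zero in $Y$. The map $\pi:E\to Y$ is a $\bP^1$-bundle, so $\pi^{-1}(\sigma)$ is a nonzero effective $p$-cycle. Its Poincar\'e dual in $E$ is the pullback of that of $\sigma$. Thus it is homologous to zero in $E$, and hence in $\Bl_YX$.

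Smooth complete varieties satisfy the $\partial\bar\partial$-lemma \cite{DGMS75}, so the current of integration over $\pi^{-1}(\sigma)$ is $\partial\bar\partial$-exact. Every $\partial\bar\partial$-closed $(p,p)$-form therefore has integral zero over this cycle, whereas a transverse form has positive integral.
\end{proof}

\section{Elliptic bundle constructions}

In this section $(n+1)/2\leq p\leq n-2$. Put $r=n-p$, so that $2\leq r\leq p-1$ and $r+(p-1)=n-1$. On the torus $T=(\bC/\bZ[i])^{n-1}$, let
\[
\beta_j=\tfrac i2\,dz_j\wedge d\bar z_j,\qquad \eta=\sum_{j\leq r}\beta_j-\sum_{j>r}\beta_j.
\]
The form $\eta$ is the Chern form of a Hermitian line bundle $L$, namely an exterior product of bundles of degree $\pm1$. Let $L^\times$ be the complement of the zero section, and define
\[
X:=L^\times/(v\sim2v),\qquad \varphi:X\to T,\qquad Y:=\varphi^{-1}(\{z_1=z_2=0\}).
\]
Then $X$ is a compact $n$-fold, and $Y$ has codimension two. The $(1,0)$-form $\theta=\partial\log|v|^2$ descends to $X$. It is nonzero on the fibers of $\varphi$, and
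\begin{equation}\label{e:theta}
d\theta=-2\pi i\,\eta,\qquad d\bar\theta=2\pi i\,\eta.
\end{equation}
Here and below we omit $\varphi^*$ from the notation.

\begin{thm}\label{t:elliptic}
\begin{itemize}
\item[(a)] The manifold $X$ is $p$-K\"ahler.
\item[(b)] If $g:X'\to\Bl_YX$ is a bimeromorphic holomorphic map from a compact manifold, then $X'$ is not $p$-K\"ahler. This includes $X'=\Bl_YX$.
\end{itemize}
\end{thm}

Part (a) rests on a fact from linear algebra.

\begin{lem}\label{l:isotropic}
There is a constant transverse $(p-1,p-1)$-form $\Psi$ on $\bC^{n-1}$ with $\Psi\wedge\eta=0$. It can be chosen as a finite sum of forms $\bigwedge_{j=1}^{p-1}i\,d\lambda_j\wedge d\bar\lambda_j$, with the $\lambda_j$ linear.
\end{lem}
\begin{proof}
For a linear map $U:\bC^r\to\bC^{p-1}$, let $\Gamma_U\subset\bC^{n-1}$ be its graph. Choose linear equations $\lambda_1,\dots,\lambda_{p-1}$ for $\Gamma_U$, and let $\Psi_U=\bigwedge_ji\,d\lambda_j\wedge d\bar\lambda_j$. For a $(p-1)$-plane $W$ we have $\Psi_U(W)\geq0$, with strict inequality exactly when $W\cap\Gamma_U=0$.

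If $U$ is an isometric embedding, then $\eta$ vanishes on $\Gamma_U$. In linear coordinates extending the $\lambda_j$, each term of $\eta$ then contains some $d\lambda_j$ or $d\bar\lambda_j$. So $\Psi_U\wedge\eta=0$.

For fixed $W$, the condition $W\cap\Gamma_U=0$ defines a nonempty Zariski open set of maps $U$. Isometric embeddings are Zariski dense among all linear maps, because $r\leq p-1$ and the unitary group is Zariski dense in $\operatorname{GL}_{p-1}(\bC)$. So $\Psi_U(W)>0$ for some isometric embedding $U$. Since the Grassmannian is compact, a finite sum of such forms $\Psi_U$ is transverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:elliptic}]
(a) Consider
\[
\Omega=\Bigl(\sum_j\beta_j\Bigr)^p+i\,\theta\wedge\bar\theta\wedge\Psi.
\]
It is closed by \eqref{e:theta} and Lemma \ref{l:isotropic}. Both summands are nonnegative on every $p$-plane $W$. If $d\varphi$ is injective on $W$, the first is positive. Otherwise $W$ contains the tangent line to the fiber, and $d\varphi(W)$ is a $(p-1)$-plane, so the second is positive.

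(b) On $Y$, consider the $(r-1,r-1)$-form
\[
\tau:=-\eta\wedge\beta_3\wedge\dots\wedge\beta_r=\sum_{j>r}\beta_j\wedge\beta_3\wedge\dots\wedge\beta_r.
\]
The first expression and \eqref{e:theta} show that $\tau$ is exact. The second shows that it is a nowhere vanishing sum of products of forms $i\mu\wedge\bar\mu$, with $\mu$ of type $(1,0)$.

The map $g$ is an isomorphism over the complement of a subset of codimension at least two. Let $E'$ be a resolution of the strict transform of $E$, with its maps $e:E'\to X'$ and $h:E'\to Y$. Note that $\dim E'=p+r-1$. If $\Omega'$ is a closed transverse $(p,p)$-form on $X'$, then Stokes' theorem gives
\[
\int_{E'}e^*\Omega'\wedge h^*\tau=0.
\]
The integrand is nonnegative. It is positive on the dense open set where $e$ is an immersion and $h$ is a submersion. This is a contradiction.
\end{proof}

\section{The criterion for general blow-ups}

We prove Theorems \ref{t:criterion} and \ref{t:range} in three steps:
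\begin{enumerate}
\item[(1)] every Bott--Chern class on $E$ that is divisible by $[\xi]$ extends to $\Bl_YX$;
\item[(2)] such a class can be used to make the pulled-back form transverse;
\item[(3)] the resulting criterion and the examples above determine the range of $p$.
\end{enumerate}

\subsection{Extending classes from the exceptional divisor}

Step (1) is the self-intersection formula, which belongs to the intersection theory in Bott--Chern cohomology developed by Wu \cite{Wu23}. We include a proof by deformation to the normal cone, following the algebraic argument of \cite{Ful98}.

\begin{lem}\label{l:basechange}
Let $\iota:Z\to M$ and $j:M'\to M$ be compact submanifolds of a compact complex manifold that meet transversally. Let $\iota':Z\cap M'\to M'$ be the inclusion. For every closed form $\alpha$ of pure type on $Z$,
\[
j^*\iota_*[\alpha]=\iota'_*[\alpha|_{Z\cap M'}].
\]
\end{lem}
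\begin{proof}
By Theorem \ref{t:hodge}, $\iota_*\alpha=\Theta+\partial\bar\partial S$, where $\Theta$ is smooth and $S$ is the image of $\iota_*\alpha$ under a pseudodifferential operator. So the wave front sets of $\iota_*\alpha$ and $S$ lie in the conormal bundle of $Z$. By transversality, both currents can be restricted to $M'$ \cite[Theorem 8.2.4]{Hor90}. Restriction commutes with $\partial\bar\partial$ and sends $\iota_*\alpha$ to $\iota'_*(\alpha|_{Z\cap M'})$.
\end{proof}

\begin{lem}\label{l:selfint}
Let $\iota:E\to M$ be a smooth hypersurface in a compact complex manifold, with normal bundle $N_E$. For every closed form $\alpha$ of pure type on $E$,
\[
\iota^*\iota_*[\alpha]=c_1(N_E)\,[\alpha]
\]
in the Bott--Chern cohomology of $E$.
\end{lem}
\begin{proof}
Let $\mathcal M$ be the blow-up of $M\times\bP^1$ along $E\times\{0\}$, with exceptional divisor $P=\bP(N_E\oplus\cO)$. The strict transform of $E\times\bP^1$ is a copy of $E\times\bP^1$. It meets $M\times\{1\}$ transversally in $E\times\{1\}$. It meets $P$ transversally in $E\times\{0\}$, which is a section $E_0$ of $\varpi:P\to E$ with normal bundle $N_E$ in $P$.

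Pull $\alpha$ back to $E\times\bP^1$, push it forward to $\mathcal M$, and represent the resulting class by a smooth closed form. Let $\delta$ be the restriction of this form to $E\times\bP^1$, and let $\delta_t$ be its restriction to $E\times\{t\}$.

Lemma \ref{l:basechange}, applied to $M\times\{1\}$, gives $[\delta_1]=\iota^*\iota_*[\alpha]$. Applied to $P$, it shows that $[\delta_0]$ is the restriction to $E_0$ of the class of the current $[E_0]\wedge\varpi^*\alpha$. By the Poincar\'e--Lelong formula that class is $c_1(\cO_P(E_0))\,\varpi^*[\alpha]$. Hence $[\delta_0]=c_1(N_E)[\alpha]$.

Finally, the difference of the Dirac masses at $1$ and $0$ on $\bP^1$ equals $\ddb\psi$ for an integrable function $\psi$. As $\delta$ is closed and of pure type,
\[
\delta_1-\delta_0=\ddb\int_{\bP^1}\psi\,\delta,
\]
where the fiber integral is a smooth form on $E$. So $[\delta_1]=[\delta_0]$.
\end{proof}

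\subsection{Proof of Theorem \ref{t:criterion}}

If $\Bl_YX$ is $p$-K\"ahler, so is its submanifold $E$. Conversely, let $\Omega_X$ and $\Omega_E$ be closed transverse $(p,p)$-forms on $X$ and $E$. The form $\Omega=f^*\Omega_X$ is closed, nonnegative on all $p$-planes, and transverse outside $E$. For $W\in G_p(E)$,
\begin{equation}\label{e:zero}
\Omega(W)=0\iff \dim d\pi(W)<p.
\end{equation}

By Theorem \ref{t:leray}, there are a closed $(p,p)$-form $a$ on $Y$ and a closed $(p-1,p-1)$-form $\alpha$ on $E$ with
\[
[\Omega_E]=\pi^*[a]+[\xi]\,[\alpha]\quad\text{in }H^{p,p}_{\BC}(E).
\]
Taking real parts, we may assume that $a$ and $\alpha$ are real. Let $\iota:E\to\Bl_YX$ be the inclusion, and let $\Theta$ be a smooth real form representing $-\iota_*[\alpha]$. The normal bundle of $E$ is $\cO_E(-1)$, so Lemma \ref{l:selfint} gives $[\Theta|_E]=[\xi][\alpha]$. Thus
\[
\Theta|_E+\ddb\gamma=\Omega_E-\pi^*a
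\]
for some real form $\gamma$ on $E$. On the planes in \eqref{e:zero}, the form $\pi^*a$ vanishes and $\Omega_E$ is positive. Lemma \ref{l:correct}, with $Z=E$, now shows that $\Bl_YX$ is $p$-K\"ahler.

The center $Y$ is $p$-K\"ahler, being a submanifold of $X$. Combining the equivalence just proved with Lemma \ref{l:bundle}, we obtain:

\begin{cor}\label{c:center}
Let $X$ be $p$-K\"ahler. For $\Bl_YX$ to be $p$-K\"ahler, it is necessary that $Y$ be $(p-c+1)$-K\"ahler, and sufficient that $Y$ be $q$-K\"ahler for all $p-c+1\leq q\leq p-1$.
\end{cor}

Statement (a) of Theorem \ref{t:criterion} follows by taking powers of a K\"ahler form on $Y$. For $c=2$ the necessary and sufficient conditions coincide, which gives (b). For $p=n-2$ we have $p-c+1=\dim Y-1$, and the conditions for larger $q$ are automatic. This gives (c). \qed

\begin{rem}
The sufficient condition in Corollary \ref{c:center} is also necessary when $N_{Y/X}$ is trivial. In that case $E$ contains $Y\times\bP^j$ for each $1\leq j\leq c-1$, and Lemma \ref{l:bundle}(a) applies to each of these.
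\end{rem}

\subsection{Proof of Theorem \ref{t:range}}

For $p=1$, the sufficient condition in Corollary \ref{c:center} involves only $q\leq0$. For $p=n-1$, it involves only $q\geq\dim Y$. So it holds in both cases, and we recover the classical results.

Suppose that $X$ is in class $\cC$. Then so is every compact submanifold $Y$ \cite{Fuj78}, and every manifold in class $\cC$ is balanced \cite{AB93}. By Theorem \ref{t:criterion}(c), blow-ups in class $\cC$ also preserve the $(n-2)$-K\"ahler property.

For $2\leq p\leq n-3$, Theorem \ref{t:algebraic} gives counterexamples among smooth complete varieties. This proves (b). For $n\geq5$ we have $n-2\geq(n+1)/2$, so Theorem \ref{t:elliptic} gives a counterexample for the remaining value $p=n-2$. For $n\leq3$ there are no values of $p$ other than $1$ and $n-1$. This proves (a). \qed

\begin{thebibliography}{DGMS75}

\bibitem[AA87]{AA87}
L.~Alessandrini and M.~Andreatta, \emph{Closed transverse $(p,p)$-forms on compact complex manifolds}, Compositio Math. \textbf{61} (1987), 181--200.

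\bibitem[AB93]{AB93}
L.~Alessandrini and G.~Bassanelli, \emph{Metric properties of manifolds bimeromorphic to compact K\"ahler spaces}, J. Differential Geom. \textbf{37} (1993), 95--121.

\bibitem[AB95]{AB95}
L.~Alessandrini and G.~Bassanelli, \emph{Modifications of compact balanced manifolds}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995), 1517--1522.

\bibitem[Ale17]{Ale17}
L.~Alessandrini, \emph{Proper modifications of generalized $p$-K\"ahler manifolds}, J. Geom. Anal. \textbf{27} (2017), 947--967.

\bibitem[Bla56]{Bla56}
A.~Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{73} (1956), 157--202.

\bibitem[DGMS75]{DGMS75}
P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem[FT09]{FT09}
A.~Fino and A.~Tomassini, \emph{Blow-ups and resolutions of strong K\"ahler with torsion metrics}, Adv. Math. \textbf{221} (2009), 914--935.

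\bibitem[Fuj78]{Fuj78}
A.~Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 1--52.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer-Verlag, Berlin, 1998.

\bibitem[Hir62]{Hir62}
H.~Hironaka, \emph{An example of a non-K\"ahlerian complex-analytic deformation of K\"ahlerian complex structures}, Ann. of Math. (2) \textbf{75} (1962), 190--208.

\bibitem[H\"or90]{Hor90}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer-Verlag, Berlin, 1990.

\bibitem[KS25]{KS25}
D.~Kaplan and T.~Schedler, \emph{Nonprojective crepant resolutions of quiver varieties}, arXiv preprint, 2025.

\bibitem[KS60]{KS60}
K.~Kodaira and D.~C. Spencer, \emph{On deformations of complex analytic structures, III. Stability theorems for complex structures}, Ann. of Math. (2) \textbf{71} (1960), 43--76.

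\bibitem[Mic82]{Mic82}
M.~L. Michelsohn, \emph{On the existence of special metrics in complex geometry}, Acta Math. \textbf{149} (1982), 261--295.

\bibitem[Sch07]{Sch07}
M.~Schweitzer, \emph{Autour de la cohomologie de Bott--Chern}, 2007. arXiv:0709.3528.

\bibitem[ST23]{ST23}
T.~Sferruzza and A.~Tomassini, \emph{On cohomological and formal properties of strong K\"ahler with torsion and astheno-K\"ahler metrics}, Math. Z. \textbf{304} (2023).

\bibitem[Ste21]{Ste21}
J.~Stelzig, \emph{The double complex of a blow-up}, Int. Math. Res. Not. IMRN (2021), no.~14, 10731--10744.

\bibitem[Wu23]{Wu23}
X.~Wu, \emph{Intersection theory and Chern classes in Bott--Chern cohomology}, Ark. Mat. \textbf{61} (2023).

\end{thebibliography}

\end{document}
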